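\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\Linf}{L_{\infty}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\bpa}{\bar{\partial}}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\h}{\hbar}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mn}{\mathfrak{n}}
\newcommand{\ms}{\mathfrak{s}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\mc}{\mathfrak{c}}
\newcommand{\mM}{\mathfrak{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tga}{\widetilde{\gamma}}
\newcommand{\wh}{\widehat}
\newcommand{\proofof}{\noindent{\bf Proof.} }
\newtheorem{teo}{Theorem}
\newtheorem{pred}{Proposition}
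\newtheorem{cor}{Corollary}

\title{Formality for Hochschild Chains with Coefficients in All Powers of the Dualizing Bimodule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dolgushev proved that the Hochschild cochains and chains of a smooth manifold form a formal pair of a Lie algebra and a module. We show that this pair is the weight zero part of a larger formal pair. The larger Lie algebra consists of higher cyclic cochains with the necklace bracket. The larger module contains the chains with coefficients in every positive power of the dualizing bimodule. We deduce that the Kontsevich--Takeda--Vlassopoulos Lie algebra of a smooth manifold, which collects the negative powers, is formal. We also show that the formality theorem for chains, and its corollary on traces, fail for some formality quasi-isomorphisms of cochains.
\end{abstract}

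\noindent MSC-class: 16E45; 16E40; 53D55.

\section{Introduction}

The formality theorem for Hochschild chains reduces the computation of traces and Hochschild homology of a star product to Poisson geometry. It was conjectured by Tsygan \cite{Ts} as a companion to Kontsevich's theorem \cite{K}. Shoikhet \cite{Sh} proved it for $\R^d$, and Dolgushev \cite{D} for an arbitrary manifold $M$. It has since been extended to cyclic chains \cite{W1}, to the whole homotopy calculus \cite{DTT}, \cite{W2}, and to Lie algebroids \cite{CDH}. For DG manifolds see \cite{LSX}. In these results the coefficients are in the diagonal bimodule.

The algebra $C^\infty(M)$ has a second canonical bimodule, the dualizing one, which deforms together with the algebra. Its powers give a family of modules over Hochschild cochains, indexed by the integers. Dolgushev's theorem concerns the power $0$. By Van den Bergh duality, Kontsevich's theorem concerns the power $-1$. The negative powers together carry the necklace bracket of Kontsevich, Takeda and Vlassopoulos \cite{KTV}, whose Maurer--Cartan elements are pre-Calabi--Yau structures.

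In this paper we prove formality for all powers at once. Theorem \ref{main} says that a local version of the necklace Lie algebra and a module containing all the nonnegative powers form a formal pair. Its weight zero part is the main theorem of \cite{D}, with the same quasi-isomorphism of cochains. Theorem \ref{ktv} identifies the local Lie algebra with the one of \cite{KTV}. Neither theorem imposes a condition on $M$ or on the Calabi--Yau dimension. One might hope that such statements hold for {\it every} formality quasi-isomorphism of cochains. Theorem \ref{bad} shows that this is false, already in weight zero.

The closest earlier work is Dolgushev's paper \cite{D2}. For an affine Poisson variety with trivial canonical bundle, it expresses the dualizing bimodule of a given star product through the modular vector field. The corresponding twisted homology is studied in \cite{CLYZ} when this vector field is diagonalizable. Chemla \cite{Ch} proved formality for cochains with coefficients in a module with a flat connection. Iyudu and Kontsevich \cite{IK} proved formality of the higher cyclic Hochschild complex for free algebras and path algebras.

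Several of our tools are borrowed. Tamarkin and Tsygan \cite{TT} already used the extension of an algebra by its dual to study chains. We regard this extension as the algebra of functions on a graded manifold with a canonical volume. To this manifold we apply the morphisms of Kontsevich and Shoikhet, the cyclic symmetry found by Felder and Shoikhet \cite{FS} (see also \cite{WC}), and the globalization of \cite{D}, \cite{D1}. Two further arguments are needed. An interpolation in the number of auxiliary coordinates identifies the weight zero part of the result. A homotopy transfer from a Dolbeault algebra compares the two necklace algebras.

The paper is organized as follows. Section 2 fixes the language of $\Linf$-structures. In section 3 we define the complexes, state the results, and recall the formality theorems for vector spaces. Section 4 treats Fedosov resolutions. Theorems \ref{main} and \ref{ktv} are proved in sections 5 and 6. Section 7 contains applications and the proof of theorem \ref{bad}. The last section lists what remains open.

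Throughout, $M$ is a smooth real manifold of dimension $d$, and DGLA means differential graded Lie algebra. We use the Koszul sign rule, with the entries of Hochschild (co)chains shifted by one. Orders of differential operators are locally bounded. Chains are infinite jets along the diagonal, as in \cite{D}. HKR stands for the Hochschild--Kostant--Rosenberg maps.

\section{$\Linf$-structures}

\subsection{Pairs, homotopies and twisting}

A {\it pair} $(\mg,\mM)$ is a DGLA with a DG module. A {\it quasi-isomorphism} from $(\mg,\mM)$ to $(\mg',\mM')$ consists of an $\Linf$-quasi-isomorphism $F:\mg\to\mg'$ and a quasi-isomorphism $\ka:F^*\mM'\to\mM$ of $\Linf$-modules over $\mg$. A pair is {\it formal} if it is quasi-isomorphic to its cohomology.

The $\Linf$-morphisms from $\mg$ to $\mg'$ are the Maurer--Cartan elements of the convolution DGLA. They are {\it homotopic} if they are gauge equivalent. This holds for the members of a family $F^\tau$ satisfying
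\begin{equation}\label{homotopy}
\pa_\tau F^\tau=dH^\tau+[F^\tau,H^\tau],
\end{equation}
where $H^\tau$ has degree zero and all components are polynomial in $\tau$.

We use two standard facts. Homotopic morphisms pull a module back to isomorphic $\Linf$-modules. Quasi-isomorphisms of DGLAs and of $\Linf$-modules are invertible up to homotopy. Both facts remain true in the presence of an additional grading.

Twisting by a Maurer--Cartan element $B$ is given by
\begin{equation}\label{twist}
F^B_n(\ga_1,\dots,\ga_n)=\sum_{j\ge0}\frac1{j!}F_{j+n}(B,\dots,B,\ga_1,\dots,\ga_n),
\end{equation}
and by the same formula for morphisms of modules \cite[section 2.3]{D}.

\subsection{Homotopy transfer}\label{transfer}

Let $W$ be a DG algebra with product $\mu$. Let $(i,p,h)$ be a contraction of the complex $W$ onto its cohomology $H$, with $hi=0$, $ph=0$ and $h^2=0$. Sums over planar rooted trees \cite{KS} give an $A_\infty$-structure on $H$. Applied to deformations of $\mu$, they give an $\Linf$-morphism $T$ from the Hochschild DGLA of $W$ to that of $H$. The trees in $T_n(\Phi_1,\dots,\Phi_n)$ have one vertex for each $\Phi_j$ and any number of vertices $\mu$. Their leaves carry $i$, their inner edges carry $h$, and their root carries $p$.

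Suppose that $W$ has an invariant pairing. A cochain $\Phi$ is {\it cyclic} if the functional $\langle\Phi(u_1,\dots,u_n),u_0\rangle$ is invariant under cyclic permutations of the shifted entries. Cyclic cochains form a sub-DGLA. We need two properties of $T$.

\begin{itemize}
\item[(T1)] Suppose that $h$ is graded self-adjoint and $p$ is adjoint to $i$. Then the functional of a tree with cyclic vertices does not depend on the choice of the root. Hence $T$ takes cyclic cochains to cyclic cochains (see \cite{Kaj}).
\item[(T2)] If a derivation $\chi$ commutes with the contraction, then $T_n(\chi,\dots)=0$ for $n\ge2$. Indeed, every tree contains $h\chi i$, $h\chi h$ or $p\chi h$.
\end{itemize}

\section{Hochschild (co)chains and the dualizing bimodule}

\subsection{The necklace algebra and its module}

Let $A=C^\infty(M)$ and $S=\Gamma(\wedge^dT^*M)$. We write $S^j$, $j\in\Z$, for the tensor powers of $S$ over $A$. Fix an integer $m$ and a symbol $\xi$ of degree $m$, and set
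$$
\tA=A\oplus S\xi,\qquad (S\xi)^2=0 .
$$
We give $A$ {\it weight} $0$ and $S\xi$ weight $1$. The pairing $\langle u,v\rangle$ is the integral of the coefficient of $\xi$ in $uv$. It is defined for arguments with compact support in an oriented chart. This suffices to say which polydifferential cochains of $\tA$ are cyclic.

Let $\mn_k$ be the space of cyclic polydifferential cochains of weight $1-k$. Their functionals have exactly $k$ entries in $S\xi$. Let $\cC_k$ be the space of Hochschild chains of $\tA$ of weight $k$. The pair we study is
$$
\mn(M)=\bigoplus_{k\ge1}\mn_k,\qquad \cC(M)=\bigoplus_{k\ge0}\cC_k ,
$$
with the Gerstenhaber bracket and the usual action of cochains on chains.

Let $D^{(k)}$ be the complex of $A$-valued polydifferential cochains of $\tA$ with exactly $k-1$ arguments in $S\xi$. Its elements are the same as local functionals on words which have $k$ entries in $S\xi$ and begin with one of them. The group $\Z/k$ acts by rotating the word to the next such entry and integrating by parts. Taking the $A$-valued component gives an isomorphism of complexes
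\begin{equation}\label{inv}
\mn_k\cong (D^{(k)})^{\Z/k}.
\end{equation}
In particular $\mn_1=D_{poly}(M)$ and $\cC_0=C^{poly}(M)$. So the weight zero part of our pair is the pair of \cite{D}.

The cyclic extension of a star product $\star$ makes $S[[\h]]$ a bimodule:
\begin{equation}\label{dual}
\int b\,(a\cdot\omega\cdot a')=\int (a'\star b\star a)\,\omega .
\end{equation}
This is the dualizing bimodule. For $k\ge1$ let $C^{[k]}\subset\cC_k$ consist of the chains whose zeroth entry lies in $S\xi$. It is a module over $D_{poly}(M)$. Up to a shift it does not depend on $m$, and it is the Hochschild complex with coefficients in the $k$-fold bar tensor power of the dualizing bimodule.

\subsection{The classical counterpart}

Let $m$ be odd. Then $\tA$ is the algebra of functions on a graded manifold $N$ of dimension $d|1$, and the pairing comes from a Berezin volume on $N$. In a chart of $M$ we abbreviate $dx^1\cdots dx^d\,\xi$ to $\xi$. The volume is constant in the coordinates $(x,\xi)$. We write $\Delta$ for the divergence of polyvector fields in these coordinates, and put $\eta=\pa/\pa\xi$ and $E=\xi\eta$. Note that $\Delta E=-1$.

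Let $\ms_k$ be the space of divergence-free polyvector fields on $N$ of weight $1-k$, and let $\ms(M)=\bigoplus_{k\ge1}\ms_k$. This is a graded Lie algebra under the Schouten bracket. Locally, a field of weight $1-k$ has the form $(a+E\wedge b)\eta^{k-1}$, where $a,b$ are polyvector fields on $M$. It is divergence-free if and only if $kb=\Delta a$. Thus
$$
\ms_k\cong T_{poly}(M)\otimes_A S^{1-k},
$$
and a $p$-vector in $\ms_k$ has degree $p-1+(k-1)(1-m)$. For $k=1$ we get an isomorphism of graded Lie algebras
\begin{equation}\label{lift}
T_{poly}(M)\to\ms_1,\qquad \ga\mapsto\tga=\ga+E\wedge\Delta\ga .
\end{equation}

The forms $\Om(N)=\bigoplus_{k\ge0}\Om_k$, graded by weight, are a module over $\ms(M)$ through $L_\ga=[d,i_\ga]$. For $k\ge1$ the kernel of $i_E$ in $\Om_k$ consists of the forms $\alpha\,\xi(d\xi)^{k-1}$, with $\alpha$ a form on $M$. We identify this kernel with $\Om(M,S^k)$. The projection $\frac1k i_Ed$ onto it commutes with $\ms_1$. Since $[d,i_Ei_b]=L_Ei_b-i_EL_b$, the field $\tga$ acts on $\Om(M,S^k)$ by
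\begin{equation}\label{Lk}
L^{(k)}_\ga=L_\ga+k\,i_{\Delta\ga}.
\end{equation}

\subsection{The results}

Fix a torsion free connection. Let $U_M:T_{poly}(M)\to D_{poly}(M)$ be the quasi-isomorphism obtained from the upper row of the diagram in \cite[theorem 1]{D} by inverting its last arrow.

\begin{teo}\label{main}
Let $M$ be any smooth manifold and $m$ any integer.
\begin{enumerate}
\item The pair $(\mn(M),\cC(M))$ is formal. There is a weight preserving quasi-isomorphism $(F,\ka)$ from its cohomology such that the weight zero part of $F$ is $U_M$.
\item For odd $m$ the cohomology pair is $(\ms(M),\Om(N))$. For even $m$ it is, up to regrading, the subpair
$\big(\bigoplus_{k\ \rm odd}\ms_k,\ \Om_0\oplus\bigoplus_{k\ \rm odd}\Om_k\big)$.
\item For every $k\ge1$ the $\Linf$-module $U_M^*C^{[k]}$ is quasi-isomorphic, up to a shift, to $\Om(M,S^k)$ with the action (\ref{Lk}).
\end{enumerate}
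\end{teo}

We now recall the Lie algebra of \cite{KTV}. For a finite dimensional algebra $A$ it consists of the cyclic cochains of weight $\le0$ on $A\oplus A^*[1-n]$. If we read the $k$ entries from $A^*$ as outputs, its part of weight $1-k$ becomes
$$
\mk_k=\Big(\bigoplus_{n_1,\dots,n_k\ge0}{\rm Hom}(A^{\otimes n_1}\otimes\dots\otimes A^{\otimes n_k},A^{\otimes k})\Big)^{\Z/k}.
$$
The bracket inserts an output of one cochain into an input of the other. The differential is the bracket with the product. In this form the definition applies to any algebra. Maurer--Cartan elements of $\prod_k\mk_k$ define pre-Calabi--Yau structures of dimension $n$.

For $A=C^\infty(M)$ we make the same replacements as in \cite{D}. The space $A^{\otimes k}$ of outputs becomes the space of jets along the diagonal of $M^k$, and the maps are required to be polydifferential. The latter means that locally there is an $r$ with this property: if the orders of vanishing of the inputs at $x$ add up to at least $j+r$, then the output vanishes to order $j$ at $(x,\dots,x)$. Put $\mk(M)=\bigoplus_{k\ge1}\mk_k$. Again $\mk_1=D_{poly}(M)$.

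\begin{teo}\label{ktv}
Let $n=m+d+1$. There is a weight preserving $\Linf$-quasi-isomorphism $\mn(M)\to\mk(M)$ whose weight zero part is homotopic to the identity. Consequently $\mk(M)$ is formal for every $M$ and every $n$.
\end{teo}

\begin{teo}\label{bad}
Suppose that $d\ge2$ and $H^1(M,\R)\ne0$. There is an $\Linf$-quasi-isomorphism $U':T_{poly}(M)\to D_{poly}(M)$, with the same first structure map as $U_M$, such that $U'^*C^{poly}(M)$ is not quasi-isomorphic to the module of exterior forms.
\end{teo}

\subsection{Formality theorems for vector spaces}

\begin{teo}[Kontsevich \cite{K}, Shoikhet \cite{Sh}; see {\cite[theorems 2, 3]{D}}]\label{local}
Let $V$ be a finite dimensional graded vector space. There is a quasi-isomorphism $(\cU,\cK)$ from $(T_{poly}(V),\Om(V))$ to $(D_{poly}(V),C^{poly}(V))$ with the following properties.
\begin{enumerate}
\item The structure maps are sums over graphs with no edge from a vertex to itself, with coefficients independent of $V$. They commute with affine transformations and are defined on the formal completion of $V$. The maps $\cU_1$ and $\cK_0$ are the HKR maps.
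\item For $n\ge2$, the map $\cU_n$ vanishes if all its arguments are vector fields.
\item The maps $\cU_n$, $n\ge2$, and $\cK_n$, $n\ge1$, vanish if one argument is an affine vector field.
\end{enumerate}
\end{teo}

The cited papers treat $V=\R^d$. The $\Linf$-relations and the vanishing properties are proved there as identities between coefficients of graphs, so they hold for graded $V$ as well (compare \cite{CF}, \cite{CR}). Property 3 is stated there for linear fields and follows for affine ones by translation.

The next statement and its proof are due to Felder and Shoikhet \cite{FS} for $\R^d$. We include the argument to show that the grading plays no role.

\begin{pred}\label{cyclic}
If $\ga_1,\dots,\ga_n$ are divergence-free for a constant volume on $V$, then $\cU_n(\ga_1,\dots,\ga_n)$ is cyclic.
\end{pred}

\proofof
Consider configurations of $n$ inner points $z_i$ and cyclically ordered boundary points $x_0,\dots,x_r$ of the disk, modulo $PSL_2(\R)$. Let $\omega^c_{ij}$ be the normalized differential of the hyperbolic angle at $z_i$ between the geodesics to $x_c$ and to the point $j$. Let $\tau_{ij}$ be the odd operator which removes a vector from the $i$-th factor and differentiates the $j$-th factor along it. Kontsevich's formula computes $\langle\cU_n(\ga_1,\dots,\ga_n)(u_1,\dots,u_r),u_0\rangle$ from
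$$
\exp\Big(\sum_i\sum_{j\ne i}\omega^0_{ij}\tau_{ij}\Big)(\ga_1\otimes\dots\otimes\ga_n\otimes u_0\otimes\dots\otimes u_r).
$$
One multiplies the factors, keeps the function part, and integrates over $V$ and over the configurations. Edges to $u_0$ contribute nothing, since $\omega^0_{ix_0}=0$.

The difference $\omega^1_{ij}-\omega^0_{ij}=\sigma_i$ does not depend on $j$. Replacing $\omega^0$ by $\omega^1$ therefore inserts the operator $\exp(\sum_i\sigma_i\sum_{j\ne i}\tau_{ij})$. Now $\sum_j\tau_{ij}$ produces a total derivative, and $\tau_{ii}$ produces $\Delta\ga_i=0$. So the integral does not change. Rotating the labels of the boundary points changes the orientation by $(-1)^r$, which is the sign in the definition of a cyclic cochain. $\Box$

\section{Fedosov resolutions}

\subsection{Resolutions and globalization}

Each space $X$ of section 3 has a fiber version $\wh X$, in which $A$ is replaced by $\R[[y^1,\dots,y^d]]$. Cyclicity still makes sense, because integration by parts is an algebraic operation on polydifferential operators. The group $GL_d$ and the Lie algebra $W_d$ of formal vector fields act on $\wh X$. The algebra $W_d$ lies in each of $\wh\ms_1$, $\wh\mn_1$ and $\wh\mk_1$, and acts through these inclusions. We denote by $\Om(M,\wh X)$ the forms with values in the associated bundle.

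A torsion free connection identifies the bundle of jets of functions with the bundle associated to $\R[[y]]$. This gives the Fedosov differential $D$ of \cite[section 4]{D}. In a local frame $D=d+B$, where $B$ is a $W_d$-valued one-form satisfying the Maurer--Cartan equation. Only the connection form $\Gamma$, the part of $B$ linear in $y$, fails to transform as a tensor.

\begin{pred}\label{res}
Taylor expansion is a quasi-isomorphism from $X$ to $\Om(M,\wh X)$, where the differential is the sum of $D$ and the fiber differential. It respects the brackets and the actions.
\end{pred}

\proofof
The operations are natural, so Taylor expansion respects them. It suffices to show that $(\Om(M,\wh X),D)$ resolves $X$. For $\mn_k$ and $\mk_k$ we may do this before taking $\Z/k$-invariants. All the sheaves involved are then fine, and the question is local.

Coordinates give a second identification of the jets. It conjugates $D$ to $d-dx^i\pa/\pa y^i$, where $\pa/\pa y^i$ acts by translation. Let $y$ be the variable of the zeroth entry of a chain, or of the first output of a cochain. Express each element through $y$, the differences between the other variables and $y$, and derivatives with constant coefficients. Translations then act only on the power series in $y$. By the formal Poincar\'e lemma there is no higher cohomology, and a flat section is the Taylor expansion of its value at $y=0$. The homotopy in that lemma raises the degree in $y$, so it respects the bounds on orders. $\Box$

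\begin{pred}\label{glob}
Let $(F,\ka)$ be a $GL_d$-equivariant quasi-isomorphism between the fiber versions of two of our pairs, with polydifferential structure maps. Assume that
\begin{enumerate}
\item[(a)] the restriction of $F$ to $W_d$ is the strict inclusion;
\item[(b)] $F_n$, $n\ge2$, and $\ka_n$, $n\ge1$, vanish if one argument is in $\mathfrak{gl}_d$;
\item[(c)] $F_1$ and $\ka_0$ are quasi-isomorphisms on smooth sections.
\end{enumerate}
Then $(F,\ka)$ induces a quasi-isomorphism of the pairs on $M$.

Suppose further that a family $F^\tau$ of such morphisms satisfies (\ref{homotopy}). Assume that $H^\tau$ is equivariant, vanishes on $W_d$, and vanishes if one argument is in $\mathfrak{gl}_d$. Then the induced morphisms on $M$ are homotopic.
\end{pred}

\proofof
This is the argument of \cite[section 5.1]{D}. On a chart, extend the structure maps linearly over forms and twist by $B$. The sums (\ref{twist}) are finite. By (a), $F$ sends $B$ to $B$, so the twisted differentials are the Fedosov differentials on both sides. By (b) and equivariance, the twisted maps do not depend on the frame. The maps $F^B_1$ and $\ka^B_0$ differ from $F_1$ and $\ka_0$ by terms which raise the form degree. So they are quasi-isomorphisms by (c), and proposition \ref{res} finishes the first part.

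Twisting $H^\tau$ in the same way gives a globally defined element. It has no component without arguments, because $H^\tau$ vanishes on $W_d$. Equation (\ref{homotopy}) is preserved by twisting. $\Box$

\subsection{Cohomology of the fibers}

For odd $m$, the HKR map restricts to a map $\ve:C^{[k]}\to\Om(M,S^k)$. Consider a word with entries $f_1\xi,\dots,f_k\xi$ in $S\xi$ and entries $a_1,\dots,a_r$ in $A$. Its image is
$$
\pm\frac{1}{(r+k-1)!}\,f_1\cdots f_k\,da_1\cdots da_r\,\xi(d\xi)^{k-1}.
$$

\begin{pred}\label{hkr}
The following statements hold for the fiber versions and for their smooth sections.
\begin{enumerate}
\item For odd $m$, the map $\ve$ and the HKR maps $\cC_k\to\Om_k$ and $\ms_k\to\mn_k$ are quasi-isomorphisms.
\item For even $m$ and even $k\ge2$, the complexes $\mn_k$ and $\cC_k$ are acyclic.
\end{enumerate}
\end{pred}

\proofof
Let $m$ be odd, and work first over $P=\R[y]$. The complex $C^{[k]}$ is the cyclic tensor product over $P$ of $k$ bar resolutions of $P$, one for each gap between entries in $S\xi$. Replace them by Koszul resolutions. We obtain the Koszul complex of $\R[y_1,\dots,y_k]$ with generators $e^i_g$ and differential $e^i_g\mapsto y^i_g-y^i_{g+1}$, where $g\in\Z/k$. Its homology is the exterior algebra over $P$ on the elements $\sum_ge^i_g$.

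In $C^{[k]}$ the monomials in these elements are the shuffle products of $(\xi,\dots,\xi)$ with cycles $(1,y^i)$. The map $\ve$ sends them to nonzero multiples of $dy^{i_1}\cdots dy^{i_r}\xi(d\xi)^{k-1}$. So $\ve$ is a quasi-isomorphism over $P$.

Now write a chain as a polynomial in the variable $y$ of its zeroth entry and the differences $t_j=y_j-y$. A face map sets two of the $t_j$ equal or sets one of them to zero. The map $\ve$ differentiates in the $t_j$ at $t=0$. Therefore
\begin{equation}\label{split}
C^{[k]}=P\otimes C',\qquad \ve={\rm id}_P\otimes\ve' .
\end{equation}
Here $C'$ is graded by the degree in $t$, and each graded piece is a complex of finite dimensional $GL_d$-modules. The map $\ve'$ is a quasi-isomorphism. In particular only finitely many of the pieces have homology. It follows that $\ve$ remains a quasi-isomorphism after completion and on smooth sections. The HKR theorem for the free graded commutative algebra $P[\xi]$ passes to completions and sections in the same way, one polynomial degree at a time.

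The complex $\wh D^{(k)}$ is the tensor product of $\R[[y]]$ with the graded dual of $C'$. The composition $\wh\ms_k\to\wh\mn_k\to\wh D^{(k)}$ is the transpose of $\ve$, up to a nonzero factor in each degree. So it is a quasi-isomorphism. By (\ref{inv}) its second arrow is injective on cohomology. Hence both arrows are quasi-isomorphisms. This proves statement 1. It also shows that $\Z/k$ acts trivially on the cohomology of $\wh D^{(k)}$. The same holds for $\wh C^{[k]}$, because $d\circ\ve$ is invariant under rotation and $d$ is injective on $\ker i_E\cap\Om_k$.

Changing the parity of $m$ attaches an odd symbol to each of the $k$ entries in $S\xi$. Moving these symbols to the front identifies the old complexes $C^{[k]}$, $D^{(k)}$ with the new ones. The rotation permutes the $k$ symbols cyclically, so it acquires the sign $(-1)^{k-1}$. For even $k$ it therefore acts on cohomology by $-1$. Thus $\mn_k$ and the coinvariants $(C^{[k]})_{\Z/k}$ are acyclic. These coinvariants form the weight $k$ part of Connes' cyclic complex of $\tA$. Connes' exact sequence \cite[section 2.2]{L} then shows that $\cC_k$ is acyclic. $\Box$

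\section{Proof of the formality theorem}

\subsection{Odd $m$}

Apply theorem \ref{local} to the graded space $V$ with coordinates $(y,\xi)$. By proposition \ref{cyclic}, $\cU$ takes divergence-free fields to cyclic cochains. Both $\cU$ and $\cK$ commute with the scaling of $\xi$, so they preserve weights. They therefore restrict to a morphism from $(\wh\ms,\wh\Om)$ to $(\wh\mn,\wh\cC)$.

The group $GL_d$ acts linearly on $V$, through the determinant on $\xi$. A vector field $v\in W_d$ corresponds to the vector field $v+({\rm div}\,v)E$ on $V$, which is linear if $v$ is linear. So theorem \ref{local} gives equivariance and conditions (a) and (b) of proposition \ref{glob}. Proposition \ref{hkr} gives (c). We obtain a weight preserving quasi-isomorphism $(F,\ka)$ from $(\ms(M),\Om(N))$ to $(\mn(M),\cC(M))$. Let $U^\sharp$ be the weight zero part of $F$.

Next restrict the Lie algebra to $\wh\ms_1$. Compose the inclusion $\wh C^{[k]}\subset\wh\cC_k$ with $\cK$ and then with the projection $\frac1ki_Ed$. The result is a morphism of $\Linf$-modules with zeroth structure map $\ve$. Proposition \ref{glob} applies to it as well, and gives
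\begin{equation}\label{serre}
(U^\sharp)^*C^{[k]}\simeq\Om(M,S^k).
\end{equation}

\subsection{The weight zero part}

The formulas for $U^\sharp$ and $U_M$ differ, since the edges in the direction $\xi$ can form cycles. We remove these cycles by a homotopy.

\begin{pred}\label{same}
The morphisms $U^\sharp$ and $U_M$ are homotopic.
\end{pred}

\proofof
Replace $\xi$ by $l$ even coordinates $q_1,\dots,q_l$, and set
$$
e_j=(1+\tau q_j)\frac{\pa}{\pa q_j},\qquad E_\tau=\sum_{j=1}^l e_j,\qquad \tga=\ga+E_\tau\wedge\Delta\ga .
$$
As in (\ref{lift}), the map $\ga\mapsto\tga$ is a Lie algebra morphism, because $\Delta$ is a derivation of the Schouten bracket and $E_\tau\wedge E_\tau=0$. Each $e_j$ is affine and commutes with $\tga$. Hence $\cU_n(\tga_1,\dots,\tga_n)$ commutes with $e_j$ and preserves the functions independent of $q$. Restricting to these functions, we get an $\Linf$-morphism $\cU^{l,\tau}$ from $\wh T_{poly}$ to $\wh D_{poly}$.

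In a graph contributing to $\cU^{l,\tau}$, consider the edges in the $q$-directions. Since $e_j$ involves only $q_j$, the edges of one connected component of this subgraph all carry the same index $j$. The sum over $j$ gives a factor $l$ for each component. So the structure maps of $\cU^{l,\tau}$ are polynomial in $l$ and $\tau$. We use this to define them for $l=-1$.

For $\tau=0$ nothing depends on $q$. No edge in a $q$-direction can then contribute, so $\cU^{l,0}$ is Kontsevich's morphism for $\R^d$. For $\tau=1$ the field $E_\tau$ is the Euler field in the coordinates $1+q_j$. Evaluate at the origin of these coordinates. Each factor $E_\tau$ must be differentiated exactly once, so the components are cycles. Each cycle contributes the trace $l$ of the identity. With the odd coordinate $\xi$ we get the same graphs, and each cycle contributes the supertrace $-1$. Thus $\cU^{-1,1}$ is the fiber morphism which defines $U^\sharp$.

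It remains to show that the dependence on $\tau$ is a homotopy. Let $g(q)$ be the power series with $g(0)=0$ and $\tau g-(1+\tau q)g'=q$. Its coefficients are polynomials in $\tau$. The vector field $w=\sum_jg(q_j)\pa/\pa q_j$ satisfies
$$
[w,e_j]=q_j\frac{\pa}{\pa q_j},\qquad \pa_\tau\tga=[w,\tga].
$$
Consider the cochains $\cU_{n+1}(w,\tga_1,\dots,\tga_n)$ for $n\ge1$. Taking the bracket of such a cochain with $e_j$ replaces $w$ by the linear field $[e_j,w]$. The result is zero by property 3 of theorem \ref{local}. So these cochains also preserve the functions independent of $q$. Let $H^{l,\tau}$ be the collection of their restrictions.

Restrict the $\Linf$-relations of $\cU$ with one argument $w$ to functions independent of $q$. The cochain $\cU_1(w)=w$ restricts to zero. The terms containing $[w,\tga_i]$ add up to $\pa_\tau\cU^{l,\tau}$. What we get is equation (\ref{homotopy}) for $\cU^{l,\tau}$ and $H^{l,\tau}$, up to the overall sign of $H^{l,\tau}$.

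By theorem \ref{local}, $\cU^{l,\tau}$ and $H^{l,\tau}$ have the equivariance and vanishing properties required in proposition \ref{glob}. Counting components shows that $H^{l,\tau}$ is also polynomial in $l$ and $\tau$. All these identities hold for every positive integer $l$, and hence for $l=-1$. Proposition \ref{glob} now gives the homotopy on $M$. $\Box$

\medskip
Together with (\ref{serre}), this proves statement 3 of theorem \ref{main}. The homotopy is given by an element of the convolution algebra of $\ms_1$ and $\mn_1$. Extend this element by zero to $\ms(M)$ and apply the resulting gauge transformation to $(F,\ka)$. The weight zero part of $F$ becomes $U_M$. This proves statements 1 and 2 for odd $m$.

\subsection{Even $m$}

Mark by a prime the objects defined with an even $m$, and keep unprimed letters for an odd one. By propositions \ref{res} and \ref{hkr}, the inclusion of the subpair
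\begin{equation}\label{subpair}
\Big(\bigoplus_{k\ \rm odd}\mn'_k,\ \ \cC'_0\oplus\bigoplus_{k\ \rm odd}\cC'_k\Big)
\end{equation}
is a quasi-isomorphism. Both displayed summands of the module are submodules, since this Lie algebra lowers weights by even numbers.

Let $Cl=\R[\vartheta]/(\vartheta^2-1)$ with $\vartheta$ odd. It has the odd supertrace given by ${\rm tr}\,1=0$ and ${\rm tr}\,\vartheta=1$. As a superalgebra with a pairing, $\tA'$ is the subalgebra $A\oplus S\xi\vartheta$ of $\tA\otimes Cl$.

Tensoring a cochain with the iterated product of $Cl$ is a morphism of DGLAs. Cochains of even weight go to cochains which preserve $\tA'$. On restriction to $\tA'$ their components change only by signs. Since ${\rm tr}\,\vartheta^k=1$ for odd $k$, the new cochain is cyclic exactly when the old one is. We obtain an isomorphism $\bigoplus_{k\ \rm odd}\mn_k\cong\bigoplus_{k\ \rm odd}\mn'_k$.

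On chains, the trace map
$$
(u_0c_0,\dots,u_rc_r)\mapsto\pm\,{\rm tr}(c_0\cdots c_r)\,(u_0,\dots,u_r),\qquad u_j\in\tA,\ c_j\in Cl,
$$
intertwines the actions. It is an odd isomorphism $\cC'_k\to\cC_k$ for odd $k$. We also have $\cC'_0=\cC_0$.

Finally, changing $m$ changes each degree by a fixed multiple of the weight. So (\ref{subpair}) is a regrading of the corresponding unprimed subpair. The weight preserving quasi-isomorphism already constructed restricts to that subpair and survives the regrading. Theorem \ref{main} is proved. $\Box$

\section{Comparison with higher Hochschild cochains}

An element of $\mn_k$ multiplies its entries from $S$. An element of $\mk_k$ takes distributions as entries, and these cannot be multiplied. To pass from the first to the second we represent distributions by Dolbeault forms. In this section $m$ is arbitrary.

\subsection{A Dolbeault algebra}

Consider $(0,*)$-forms on $\mathbb{C}^d$. The circle action defines {\it homogeneity}: it is $1$ for $z_j$, and $-1$ for $\bar z_j$ and $d\bar z_j$. Let $\cA$ be spanned by the homogeneous forms whose coefficients $f$ are smooth, satisfy $f(\bar z)=\overline{f(z)}$, and grow at most polynomially together with all their derivatives. This is a real DG algebra with differential $\bpa$. It contains $P=\R[z]$, which we identify with $\R[y]$.

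Let $\cJ\subset\cA$ be the ideal of forms with Schwartz coefficients. Integrating the coefficient of $d\bar z_1\cdots d\bar z_d$ pairs $\cA$ with $\cJ$. We write $P^\vee$ for the graded dual of $P$.

\begin{pred}\label{hodge}
There is an $O(d)$-equivariant contraction of $\cA$ onto $P$ which preserves homogeneity, and whose transpose is a contraction of $\cJ$ onto $P^\vee[-d]$.
\end{pred}

\proofof
Use the Gaussian probability measure $d\rho$ proportional to $e^{-|z|^2}$. The adjoint of $\bpa$ is $\bpa^*=\sum_j(\bar z_j-\pa_{z_j})\,\pa/\pa(d\bar z_j)$. On $q$-forms of homogeneity $w$ we have
$$
[\bpa,\bpa^*]=\tfrac12(\Lambda-c),\qquad c=w-q,\qquad
\Lambda=\sum_j(z_j\pa_{z_j}+\bar z_j\pa_{\bar z_j}-2\pa_{z_j}\pa_{\bar z_j}),
$$
where $\Lambda$ acts on the coefficients. This is the Ornstein--Uhlenbeck operator. Its eigenvalue $j\ge0$ belongs to the Hermite polynomials of degree $j$. Let $\Pi_j$ be the projection onto them.

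The coefficients of a harmonic form are polynomials of degree $w-q$ and homogeneity $w+q$. So the harmonic forms are exactly the elements of $P$. Let $p$ be the harmonic projection and $h=\bpa^*G$, where $G$ is the Green operator. This gives a contraction satisfying the side conditions. It remains to check that $G$ preserves $\cA$ and that its transpose preserves $\cJ$. The spectral decomposition gives
$$
\tfrac12G=\int_0^1s^{-c-1}\Big(s^\Lambda-\sum_{0\le j\le c}s^j\Pi_j\Big)ds+\sum_{0\le j<c}\frac{\Pi_j}{j-c}.
$$

By Mehler's formula, $(s^\Lambda f)(x)=\int f(sx+\sqrt{1-s^2}\,u)\,d\rho(u)$. If $f$ is a coefficient of an element of $\cA$, each $x$-derivative of this function has a polynomial bound uniform in $s\in[0,1]$. On $[0,\frac12]$ the same is true after any number of differentiations in $s$. The bracket in the integral is a Taylor remainder in $s$, so $G$ preserves $\cA$.

The transpose of $s^\Lambda$ acts on Fourier transforms by
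$$
\wh\varphi(\zeta)\mapsto\wh\varphi(s\zeta)\,e^{-(1-s^2)|\zeta|^2/4}.
$$
For a Schwartz function $\varphi$ this family is bounded in the Schwartz space on $[0,1]$, and smooth in $s$ on $[0,\frac12]$. The same argument shows that the transposes of $\Pi_j$ and $G$ preserve $\cJ$. $\Box$

\subsection{The morphism on fibers}

Put $W=\cA\oplus\cJ\xi$. Let $\mn^{pol}\subset\wh\mn$ consist of the operators with polynomial coefficients. These operators act on $W$ if we read $y_j$ as $z_j$ and $\pa_{y_j}$ as $\pa_{z_j}$. A component with values in $S\xi$ has at least one argument in $S\xi$, so its values lie in $\cJ\xi$. The operators commute with $\bpa$, and they are cyclic by integration by parts. Thus $\mn^{pol}$ maps to the DGLA of cyclic cochains of $W$.

For $\chi\in\mathfrak{o}(d)$ let $\bar\imath_\chi$ be the contraction with the antiholomorphic linear vector field defined by $\chi$. Put $\bar L_\chi=[\bpa,\bar\imath_\chi]$. These cyclic derivations of $W$ span a DGLA $\mc$ which commutes with $\mn^{pol}$. The infinitesimal action of $O(d)$ on $W$ is $\chi+\bar L_\chi$.

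Proposition \ref{hodge} gives a contraction of $W$ onto $P\oplus P^\vee[-m-d]$ which satisfies the hypothesis of (T1). We apply the transfer of section \ref{transfer}.

First consider arguments of weight zero. The product, the elements of $\mn^{pol}_1$ and the elements of $\mc$ all preserve $P\subset\cA$, and $h$ kills $P$. So a tree with these vertices and with all leaves in $P$ vanishes as soon as it has an inner edge. A cyclic cochain of weight zero is determined by its restriction to $P$. It follows that the transferred algebra is the ordinary square-zero extension $P\oplus P^\vee[-m-d]$. It also follows that $T$ is strict on $\mn_1^{pol}\oplus\mc$. There it is the inclusion on $\mn_1^{pol}$ and zero on $\mc$.

Homogeneous cyclic cochains of weight $1-k$ on this extension are the homogeneous elements of $\wh\mk_k$, for $n=m+d+1$. A general element of $\wh\mk_k$ is a series of homogeneous ones, with homogeneity bounded below. An operator of finite order with power series coefficients is also such a series. Since $T$ preserves homogeneity, it extends to an $O(d)$-equivariant $\Linf$-morphism
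$$
T:\wh\mn\oplus\mc\to\wh\mk .
$$

\begin{pred}\label{qis}
The map $T_1:\wh\mn_k\to\wh\mk_k$ is a quasi-isomorphism, also on smooth sections.
\end{pred}

\proofof
We first fix a homogeneity and use polynomial coefficients.

Let $R$ be a DG algebra and let $X,Y$ be DG bimodules. Write $C(R;X;Y)$ for the Hochschild complex of $Y$-valued maps, of the fixed homogeneity, with $k-1$ arguments in $X$ and any number of arguments in $R$. We take the product over these numbers. The filtration by the number of arguments is complete. So quasi-isomorphisms in any variable induce quasi-isomorphisms of these complexes.

The trees of $T_1$ define maps
\begin{equation}\label{comp}
D^{(k)}\longrightarrow C(\cA;\cJ;\cA)\longrightarrow C(P;P^\vee[-d];P).
\end{equation}
In each tree, every $\xi$-entry of the functional at the marked vertex leads to exactly one external $\xi$-entry. Changing the root therefore shows that the composition commutes with $\Z/k$. Its restriction to invariants is $T_1$. The second map in (\ref{comp}) preserves the filtration and has leading term $\Psi\mapsto p\Psi(i,\dots,i)$. So it is a quasi-isomorphism.

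For the first map we may pass to the quasi-isomorphic complex $C(P;\cJ;\cA)$. The map then factors as
\begin{equation}\label{comp2}
D^{(k)}\longrightarrow C(P;\cA;\cA)\longrightarrow C(P;\cJ;\cA).
\end{equation}
Since $P\to\cA$ is a quasi-isomorphism, the first arrow is equivalent to the inclusion $D^{(k)}\subset C(P;P;P)$. In terms of (\ref{split}), this includes a direct sum over the degree in $t$ into the corresponding product. Only finitely many of these degrees have cohomology. So the first arrow is a quasi-isomorphism.

For the second arrow of (\ref{comp2}), restrict from $\cA$ to $\cJ$ in one argument at a time. Each restriction is surjective. Its kernel is a complex of the same kind with arguments in modules $X_1,\dots,X_{k-1}$, one of which is $Q=\cA/\cJ$. We show that this kernel is acyclic.

Replace the target $\cA$ by $P$, and filter $P$ by polynomial degree. The resulting filtration of the complex is complete, so we may take the target to be $\R$. The complex is then dual to a homogeneous part of
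$$
\R\otimes^L_PX_1\otimes^L_P\dots\otimes^L_PX_{k-1}\otimes^L_P\R .
$$
All these bimodules are symmetric, so it suffices to prove that $Q\otimes_P^L\R$ is acyclic. The functions $u_j=\bar z_j(1-e^{-|z|^2})/|z|^2$ lie in $\cA$ and satisfy $\sum_jz_ju_j=1$ in $Q$. Hence the Koszul complex of $z_1,\dots,z_d$ is exact on each of the finitely many form degrees of $Q$. This proves the claim in each homogeneity.

By the proof of proposition \ref{hkr}, the cohomology of $\wh\mn_k$ is the product of its homogeneous parts. These parts are finite dimensional and bounded below, and the same description holds for smooth sections. Each homogeneous part of $\wh\mk_k$ is the dual of a complex $Z$ of vector spaces. Its smooth sections over a chart $O$ form the complex ${\rm Hom}(Z,C^\infty(O))$. So here too cohomology commutes with passing to sections, and with forming series. The proposition follows. $\Box$

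\subsection{Proof of theorem \ref{ktv}}

Choose a Riemannian metric. Use its Levi-Civita connection for the Fedosov differential, and work in orthonormal frames. Then $\Gamma$ takes values in $\mathfrak{o}(d)$. Let $R$ be its curvature. By the Bianchi identity, $\bar L_\Gamma-\bar\imath_R$ is a Maurer--Cartan form with values in $\mc$. Twist $T$ by
$$
\beta=B+\bar L_\Gamma-\bar\imath_R ,
$$
and restrict the result to forms with values in $\wh\mn$. The sums are finite, because $\beta$ has positive form degree.

Since $\mc$ commutes with $\wh\mn$, the source carries the Fedosov differential. By the description of $T$ in weight zero, the image of $\beta$ is $B$. So the target carries the Fedosov differential too.

A change of frame conjugates $\beta$ and adds a one-form with values in the operators $\chi+\bar L_\chi$. By (T2) this one-form contributes nothing. We therefore get a global $\Linf$-morphism $\Om(M,\wh\mn)\to\Om(M,\wh\mk)$, which is the inclusion in weight zero. It is a quasi-isomorphism by proposition \ref{qis} and the filtration by form degree. Proposition \ref{res} and theorem \ref{main} complete the proof. $\Box$

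\section{Applications and a limitation}

\subsection{Star products}

Let $\star$ be a star product. Let the formal Poisson structure $\alpha=\h\alpha_1+\dots$ represent its Kontsevich class with respect to $U_M$. Twisting theorems \ref{main} and \ref{ktv} by $\alpha$ gives the following extension of \cite[corollary 1]{D}.

\begin{cor}
For every $k\ge1$, the Hochschild complex of $\star$ with coefficients in the $k$-fold bar tensor power of the bimodule (\ref{dual}) is quasi-isomorphic to
$$
\big(\Om(M,S^k)[[\h]],\ L_\alpha+k\,i_{\Delta\alpha}\big).
$$
If $n-d$ is even, the higher Hochschild complex $\mk_k[[\h]]$ of $\star$ is quasi-isomorphic to the Poisson cochain complex $(\ms_k[[\h]],[\alpha,\cdot\,])$ with coefficients in $S^{1-k}$. $\Box$
\end{cor}

The brackets between different weights give more. Consider the pronilpotent DGLA $\h\,\mk_1[[\h]]\oplus\prod_{k\ge2}\mk_k[[\h]]$. Its Maurer--Cartan elements are star products together with a pre-Calabi--Yau structure. Our quasi-isomorphisms preserve weights, so they give a bijection between gauge classes of these elements and gauge classes in the cohomology. This holds in every dimension $n$.

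For $n=d$ we have $m=-1$, and a $p$-vector in $\ms_k$ has degree $p+2k-3$. The elements of degree $0$ are the vector fields. The elements of degree $1$ are the pairs of a bivector $\alpha$ and a section $\sigma$ of $\wedge^dTM$. We have $[\sigma,\sigma]=0$, and $[f,\sigma]=0$ for functions $f$. So $[\alpha,\sigma]=0$ means that all Hamiltonian fields $[\alpha,f]$ preserve $\sigma$.

\begin{cor}
Gauge classes of star products with a pre-Calabi--Yau structure of dimension $d$ correspond bijectively to pairs $(\alpha,\sigma)$ modulo formal diffeomorphisms. Here $\alpha$ is a formal Poisson structure and $\sigma\in\Gamma(\wedge^dTM)[[\h]]$ is invariant under its Hamiltonian vector fields. The Kontsevich class of the star product is that of $\alpha$. $\Box$
\end{cor}

The section $\sigma$ may have zeros. That an anticanonical section defines a pre-Calabi--Yau structure on an undeformed variety was observed in \cite{KTV}.

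\subsection{Proof of theorem \ref{bad}}

Choose a closed one-form $\theta$ and an embedded circle on which $\theta$ has a nonzero period. If the normal bundle of the circle is not trivial, replace the circle by a nearby embedded double cover. Take coordinates $(\varphi,u)\in S^1\times\R^{d-1}$ around it. After scaling $\theta$ and adding an exact form, we have $\theta=d\varphi$ near the circle. Choose a positive density on $M$ which is constant in these coordinates near the circle. Let $\Delta$ now denote its divergence operator.

Both $i_\theta$ and $\Delta$ are derivations of degree $-1$ of the Schouten bracket. They are therefore Chevalley--Eilenberg one-cocycles of $T_{poly}(M)$ with values in the adjoint module. The wedge product is a morphism of modules, so their cup product is a two-cocycle. This cocycle defines a coderivation of degree zero which commutes with the Chevalley--Eilenberg differential and lowers the word length. Its exponential is an $\Linf$-automorphism $\Phi$ with $\Phi_1={\rm id}$. On vector fields,
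$$
\Phi_2(v,w)=\pm\big(\theta(v)\,{\rm div}\,w-\theta(w)\,{\rm div}\,v\big).
$$
For vector fields on a circle this is a classical cocycle, see \cite{OR}.

Put $U'=U_M\circ\Phi$. By \cite{D}, $U'^*C^{poly}(M)$ is quasi-isomorphic to $\Phi^*\Om(M)$. Suppose that there is a quasi-isomorphism $\ka:\Phi^*\Om(M)\to\Om(M)$.

The differentials are zero, so $\ka_0$ is invertible and commutes with all $L_\ga$. Thus $c=\ka_0(1)$ is locally constant, and $\ka_0(df)=\ka_0(L_f1)=c\,df$. Since $\ka_0$ is injective, $c$ vanishes nowhere. For commuting vector fields $v,w$, the relation for $\ka$ on the arguments $(v,w;1)$ reads
\begin{equation}\label{obs}
c\,d\Phi_2(v,w)=\pm\big(L_v\ka_1(w;1)-L_w\ka_1(v;1)\big).
\end{equation}

Take $v=\chi_1(u)\pa_\varphi$ and $w=\chi_0(u)(u^1)^2\pa_{u^1}$. Here $\chi_0,\chi_1$ are cutoff functions equal to $1$ near $u=0$, and $\chi_1=1$ near the support of $\chi_0$. These fields commute. Restrict the $du^1$-component of (\ref{obs}) to the circle $u=0$. The left side is $\pm2c$. The term with $L_w$ vanishes, because $w$ vanishes to second order. The term with $L_v$ is a derivative in $\varphi$. Integrating over the circle gives $c=0$, a contradiction. $\Box$

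\medskip
\noindent{\bf Example.} The description of traces in \cite[corollary 2]{D} can also fail for $U'$. Let $M=T^3\times\R$ with coordinates $(\varphi_1,\varphi_2,\varphi_3,u)$. Take the standard density and $\theta=d\varphi_1$, and let
$$
\alpha=\h(\pa_1\wedge\pa_2+\pa_3\wedge u\pa_u).
$$
On Maurer--Cartan elements $\Phi$ is the time one flow of $\dot\alpha=\pm i_\theta\alpha\wedge\Delta\alpha$. The right side is constant along the orbit of $\alpha$, so $\Phi(\alpha)=\alpha\pm\h^2\pa_2\wedge\pa_3$.

Every distribution $g(\varphi_3)\delta(u)$ is a Poisson trace for $\alpha$. So these traces form a module of infinite rank over $\R[[\h]]$.

A Poisson trace $\lambda$ for $\Phi(\alpha)$ satisfies $\pa_2\lambda=0$ and $(\pa_1\mp\h\pa_3)\lambda=0$. Fourier expansion shows that $\lambda$ depends only on $u$. The remaining condition is $\pa_u(u\lambda)=0$, whose solutions form a module of rank two. By \cite[corollary 2]{D}, the traces on the star product which $U'$ assigns to $\alpha$ form a module of rank two as well.

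\section{Concluding remarks}

We have worked with smooth real manifolds, with polydifferential cochains, and with jets along the diagonals. The proof of theorem \ref{ktv} uses a Riemannian metric, so it does not apply as written to algebraic varieties. An algebraic substitute for proposition \ref{hodge} would be needed there.

Theorem \ref{bad} shows that formality for chains is a real condition on a quasi-isomorphism of cochains. We have not classified the quasi-isomorphisms which satisfy it. In particular, we do not know whether all of them do when $H^1(M,\R)=0$.

\end{document}
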